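\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vphi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the conical structure of uniform measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper is about the question of whether a uniform measure in $\RR^m$ must
be a cone. The answer is affirmative in dimensions $1$ and $2$ \cite{Pr} and in
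codimension $1$ \cite{KoP}, where all uniform measures can be listed. Here we
work in arbitrary dimension and codimension, where no list is available. We
prove that the answer is affirmative for measures which have a center of
symmetry and are tame at infinity. Both conditions are also necessary.

We first fix the terminology. Throughout, $0<n<m$ are integers, $B(x,r)$ is an
open ball of $\RR^m$, and $\omega_n$ is the volume of the unit ball of $\RR^n$.

\begin{defn}\label{def:unif}
A nonzero Radon measure $\mu$ on $\RR^m$, with support $\Sigma$, is
\emph{$n$-uniform} if
\begin{equation}\label{eq:unif}
\mu(B(x,r))=\omega_nr^n\qquad\hbox{for all }x\in\Sigma\hbox{ and }r>0.
\end{equation}
It is \emph{flat} if $\Sigma$ is an affine $n$-plane. It is \emph{conical with
vertex $z$} if $\mu(z+\lambda A)=\lambda^n\mu(z+A)$ for all $\lambda>0$ and all
Borel sets $A$. We call $\Sigma$ \emph{symmetric about $z$} if
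$2z-\Sigma=\Sigma$.
\end{defn}

For $\alpha\in\RR\setminus\{0\}$ define the dilated measure $\mu_\alpha$ by
\begin{equation}\label{eq:dil}
\int\vphi\,d\mu_\alpha=|\alpha|^n\int\vphi(\alpha y)\,d\mu(y).
\end{equation}
It is $n$-uniform and its support is $\alpha\Sigma$. The following two theorems
contain the general facts on which we rely.

\begin{thm}[\cite{KoP}, \cite{KiP}]\label{thm:KiP}
If $\mu$ is $n$-uniform, then $\Sigma$ is a real analytic subset of $\RR^m$ and
$\mu$ is the restriction of $\HH^n$ to $\Sigma$.
\end{thm}

\begin{thm}[\cite{Pr}]\label{thm:Pr}
If $\mu$ is $n$-uniform, then as $\alpha\to0^+$ the measures $\mu_\alpha$
converge weakly to an $n$-uniform measure $\mu_0$, which is conical with vertex
$0$. If $\mu_0$ is flat, so is $\mu$.
\end{thm}

The measure $\mu_0$ is the tangent measure of $\mu$ at infinity. We write
$\Sigma_0$ for its support. Theorem \ref{thm:KiP} gives no control of $\Sigma$
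near infinity, so we make this a separate condition.

\begin{defn}\label{def:tame}
An $n$-uniform measure is \emph{tame} if its support is globally subanalytic,
that is, subanalytic as a subset of the projective space $\RR P^m$. This holds
in particular when the support is algebraic or semialgebraic.
\end{defn}

The first non-flat example was the cone $x_1^2+x_2^2+x_3^2=x_4^2$ in $\RR^4$. By
\cite{KoP}, its products with planes are the only non-flat examples of
codimension $1$. Nimer \cite{N2} constructed $3$-uniform cones in every
codimension.

These measures are the models for the singularities of doubling measures.
Extending \cite{DKT}, Preiss, Tolsa and Toro \cite{PTT} proved that the support
of a H\"older-doubling measure is a $C^{1,\beta}$ submanifold outside a closed
$\HH^n$-null set. Nimer \cite{N3} bounded the dimension of that set by $n-3$.
The blow-ups of such a measure are uniform up to a constant factor, even when
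the centers are allowed to move \cite{KT}. A non-conical uniform measure would
therefore be a possible ``neck'', which replaces a singular cone at small scales
in the way that the hyperboloid $x_1^2+x_2^2+x_3^2-x_4^2=\varepsilon$ replaces
its asymptotic cone. Our main result says that no algebraic, centrally symmetric
neck exists, whatever the asymptotic cone may be.

\begin{thm}\label{thm:main}
Let $\mu$ be an $n$-uniform measure on $\RR^m$ with support $\Sigma$, and let
$z\in\RR^m$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\mu$ is conical with vertex $z$.
\item[(b)] $\Sigma$ is a real algebraic set which is symmetric about $z$.
\item[(c)] $\mu$ is tame and $\Sigma$ is symmetric about $z$.
\end{enumerate}
\end{thm}

That (a) implies (b) is known \cite{Pr}, \cite{N1}, and (b) trivially implies
(c). The new statement is that (c) implies (a). It is not assumed that
$z\in\Sigma$. A cone which is a $C^1$ submanifold near its vertex is a plane, so
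we obtain the following.

\begin{cor}\label{cor:smooth}
If a tame $n$-uniform measure is not flat, then any center of symmetry of
$\Sigma$ is a singular point of $\Sigma$. In particular, a tame uniform measure
whose support is a centrally symmetric $C^1$ submanifold is flat.
\end{cor}

The first step in the proof does not use symmetry. It is a form of Huygens'
principle for the masses of balls whose centers need not lie on $\Sigma$. Set
\begin{equation}\label{eq:G}
G(x,s)=\Bigl(\frac s\pi\Bigr)^{n/2}\int e^{-s|x-y|^2}\,d\mu(y),
\qquad x\in\RR^m,\ s>0.
\end{equation}

\begin{thm}\label{thm:huy}
Let $\mu$ be a tame $n$-uniform measure. There are polynomials
$P_0=1,P_1,P_2,\dots$ on $\RR^m$, with $\deg P_j\le 2j$, for which the following
hold.
\begin{enumerate}
\item[(a)] $G(x,s)=\sum_{j\ge0}P_j(x)s^j$ for all $x$ and $s$, and $\Sigma$ is
the common zero set of the $P_j$, $j\ge1$. In particular $\Sigma$ is algebraic.
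\item[(b)] If $n$ is even, then for each $x\in\RR^m$ and all sufficiently large
$r$,
\begin{equation}\label{eq:poly}
\mu(B(x,r))=\pi^{n/2}\sum_{j=0}^{n/2}\frac{P_j(x)}{(n/2-j)!}\,r^{n-2j}.
\end{equation}
\item[(c)] The Hausdorff distance between $\Sigma$ and the cone $\Sigma_0$ is
finite.
\end{enumerate}
\end{thm}

In codimension $2$ tameness is automatic.

\begin{thm}\label{thm:codim2}
Every $n$-uniform measure on $\RR^{n+2}$ is tame. Hence it satisfies the
conclusions of Theorem \ref{thm:huy}, and it is conical if and only if its
support has a center of symmetry.
\end{thm}

We do not prove that every uniform measure is conical. In view of Theorem
\ref{thm:main}, what remains of that problem is to show that every uniform
measure is tame and has a center of symmetry. In codimension $2$ only the second
property remains.

The idea of the proof is to let the dilation parameter $\alpha$ in
(\ref{eq:dil}) take complex values. In Section 3 we show that the Gaussian
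smoothing of $\mu_\alpha$ is an entire function of $\alpha$, with a precise
growth bound. Uniformity determines a certain bilinear pairing of $\mu_\alpha$
with $\mu_{\tau\alpha}$, for $0<\tau<1$. When $\Sigma=-\Sigma$, the smoothing is
also real for imaginary $\alpha$, and there the pairing controls its $L^2$ norm.
In Section 4 we deduce from this, by the Phragm\'en--Lindel\"of principle, that
$\mu_\alpha$ does not depend on $\alpha$.

The function $G$ and its asymptotic expansion at $s=0$ come from \cite{Pr} and
\cite{KiP}. Identities obtained by composing Gaussian averages are used in
Pigati's recent proof \cite{Pi} of the last assertion of Theorem \ref{thm:Pr}.
That paper also bounds the distance from the support to the asymptotic plane,
when the tangent measure at infinity is flat. Formula (\ref{eq:poly}) is an
analogue of the lacunas of hyperbolic equations \cite{ABG}. The conicality
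question itself resembles the problem of Agranovsky and Quinto \cite{AQ} on
stationary sets of the wave equation, although we use no results from that
theory.

\section{Preliminaries}

Here we collect the tools needed later. Let $\mu$ be $n$-uniform. A ball of
radius $r$ which meets $\Sigma$ lies in a ball of radius $2r$ centered on
$\Sigma$. Hence every $n$-uniform measure $\nu$ satisfies
$\nu(B(x,r))\le 2^n\omega_nr^n$ for all $x\in\RR^m$ and $r>0$. It follows that,
for all $w\in\RR^m$,
\begin{equation}\label{eq:star}
\int|\vphi(y-w)|\,d\nu(y)\le C\|\vphi\|_*,\qquad
\|\vphi\|_*:=\sup_{y}\,(1+|y|)^{n+1}|\vphi(y)|,
\end{equation}
where $C$ depends only on $n$. For $w\in\RR^m$ and $\alpha\in\RR$ let
\begin{equation}\label{eq:U}
U(w,\alpha)=\pi^{-n/2}\int e^{-|w-y|^2}\,d\mu_\alpha(y).
\end{equation}
Thus $U(w,\alpha)=G(w/\alpha,\alpha^2)$ for $\alpha\ne0$, and
$U(w,\alpha)\to U(w,0)$ as $\alpha\to0^+$. By (\ref{eq:unif}) and
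(\ref{eq:star}),
\begin{equation}\label{eq:Ubasic}
U(w,\alpha)=1\ \hbox{ if }w\in\supp\mu_\alpha,\qquad
U(w,\alpha)\le Ce^{-\dist(w,\,\supp\mu_\alpha)^2/2}\ \hbox{ for all }w.
\end{equation}
In particular $G(x,s)\to0$ as $s\to\infty$ when $x\notin\Sigma$, and so
\begin{equation}\label{eq:supp}
\Sigma=\{x\in\RR^m: G(x,s)=1\hbox{ for all }s>0\}.
\end{equation}

We say that a function $f$ on $(0,1)$ has an \emph{integer expansion} if there
are $i_0\in\mathbb Z$ and numbers $c_i$ such that
$f(s)=\sum_{i=i_0}^qc_is^i+o(s^q)$ as $s\to0^+$, for every $q\ge i_0$. No
convergence of the series is implied. The next result is part of
\cite[Theorem 3.6]{Pr}; see also \cite[Chapter 7]{DeL}.

\begin{prop}\label{prop:Pr}
Let $\mu$ be $n$-uniform with $0\in\Sigma$, and let $p$ be a homogeneous
polynomial of degree $d$. Then $s^{n/2}\int p(y)e^{-s|y|^2}d\mu(y)$ has an
integer expansion, which contains only powers $s^i$ with $i\ge-d/2$.
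\end{prop}

We need this at arbitrary centers.

\begin{lem}\label{lem:exp}
Let $\mu$ be $n$-uniform.
\begin{enumerate}
\item[(a)] For each polynomial $p$ and each $x\in\RR^m$, the function
$s^{n/2}\int p(y)e^{-s|x-y|^2}d\mu(y)$ has an integer expansion.
\item[(b)] The expansion of $G(x,s)$ is $\sum_{j\ge0}P_j(x)s^j$, where $P_j$ is a
polynomial of degree at most $2j$. Moreover $P_0=1$, and $P_j$ vanishes on
$\Sigma$ for $j\ge1$.
\item[(c)] Let $P_j^*$ be the homogeneous part of degree $2j$ of $P_j$. Then
$P_1^*\neq0$, and $\Sigma_0$ is the common zero set of the $P_j^*$, $j\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Translating $\mu$ changes neither $\mu_0$ nor the $P_j^*$, so we may assume that
$0\in\Sigma$. Write
\[
e^{-s|x-y|^2}=e^{-s|x|^2}e^{-s|y|^2}
\Bigl(\sum_{l<L}\frac{(2s)^l}{l!}\langle x,y\rangle^l+E_L\Bigr),
\]
where $|E_L|\le(2s|x||y|)^Le^{2s|x|^2+s|y|^2/2}$. By the growth bound for $\mu$,
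the contribution of $E_L$ to the function in (a) is $O(s^{(L-\deg p)/2})$.
Proposition \ref{prop:Pr} applies to each of the other terms. This proves (a).

Take $p=1$. The term of index $l$ then contributes only powers $s^i$ with
$i\ge l/2$, and their coefficients are homogeneous polynomials of degree $l$ in
$x$. Together with (\ref{eq:supp}), this gives (b).

Only the terms with $i=l/2$ contribute to the $P_j^*$. Letting $s\to0^+$ and
using Theorem \ref{thm:Pr}, we see that the coefficient of $s^{l/2}$ in the term
of index $l$ is
\[
\pi^{-n/2}\,\frac{2^l}{l!}\int\langle x,y\rangle^le^{-|y|^2}\,d\mu_0(y),
\]
and that this integral is zero when $l$ is odd. Thus $\sum_jP_j^*$ is the Taylor
series of the entire function $U(\cdot,0)$. Since $\mu_0$ is conical, the
function (\ref{eq:G}) associated with $\mu_0$ is
$U(\sqrt s\,x,0)=\sum_jP_j^*(x)s^j$. Now (\ref{eq:supp}), applied to $\mu_0$,
identifies $\Sigma_0$. Finally,
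\[
P_1^*(x)=2\pi^{-n/2}\int\langle x,y\rangle^2e^{-|y|^2}\,d\mu_0(y)-|x|^2
\]
is a quadratic form of trace $n-m\ne0$.
\end{proof}

Tameness enters only through the following fact.

\begin{prop}\label{prop:tame}
Let $\mu$ be a tame $n$-uniform measure, let $x\in\RR^m$, and let $\Pi$ be a
polynomial in one variable. Put $D(u)=\mu(B(x,\sqrt u))-\Pi(u)$. Then either
$D(u)=0$ for all large $u$, or there is an integer $N\ge0$ such that, for large
$u$, $D$ has constant sign and $|D(u)|\ge u^{-N}$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:KiP}, $\mu(B(x,\sqrt u))$ is the $n$-dimensional volume of a
globally subanalytic family of sets of dimension at most $n$. By the theorem of
Comte, Lion and Rolin \cite{CLR} (see also \cite{CM}), such a volume is a finite
sum of products of globally subanalytic functions of $u$ and logarithms of
positive globally subanalytic functions of $u$. For large $u$, a globally
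subanalytic function of one variable is a convergent Puiseux series in $1/u$
\cite{vdD}. Hence for large $u$, $D$ is a polynomial in $\log u$ whose
coefficients are such series. If it is not zero, it is asymptotic to
$cu^a(\log u)^b$ for some $c\neq0$.
\end{proof}

Finally, we recall some classical facts; see \cite{Bo}. Let $\BB_\sigma$ be the
space of entire functions of one variable which have exponential type at most
$\sigma$ and are bounded on $\RR$. Every $g\in\BB_\sigma$ satisfies
\begin{equation}\label{eq:PL}
|g(\alpha)|\le e^{\sigma|\im\alpha|}\sup_\RR|g|,\qquad\alpha\in\CC.
\end{equation}
Suppose that a sequence in $\BB_\sigma$ is uniformly bounded on $\RR$ and
converges pointwise on $\RR\setminus\{0\}$. By (\ref{eq:PL}) and Montel's
theorem, its limit extends to an element of $\BB_\sigma$.

A bounded function $f$ on $\RR^m$ whose Fourier transform is supported in
$\{|\xi|\le\Lambda\}$ extends to an entire function. It satisfies Bernstein's
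inequality $\|\partial^\gamma f\|_\infty\le\Lambda^{|\gamma|}\|f\|_\infty$.

We also use Markov's inequality: if $p$ is a polynomial of degree $N$, then
\[
\sup_{[-T,T]}\|p'\|\le \frac{N^2}{T}\sup_{[-T,T]}\|p\|.
\]
By duality, this holds for polynomials with values in a Hilbert space.

\section{Control on the dilations of $\mu$}

In this section $\mu$ is a tame $n$-uniform measure, except in the proof of
Theorem \ref{thm:codim2} at the end. Our aim is the following estimate.

\begin{prop}\label{prop:entire}
The function $U$ extends to a continuous function on $\RR^m\times\CC$ which is
entire in the second variable. There are constants $C_0,C_1>0$, depending on
$\mu$, such that
\begin{equation}\label{eq:entire}
|U(w,\alpha)|\le C_0\,e^{C_1|\im\alpha|^2}\qquad
\hbox{for all }w\in\RR^m\hbox{ and }\alpha\in\CC.
\end{equation}
\end{prop}

It is essential that the constants do not depend on $w$.

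The product of $\mu$ with Lebesgue measure on $\RR$ is a tame $(n+1)$-uniform
measure on $\RR^{m+1}$. Its functions $G$ and $U$ do not depend on the last
coordinate, and agree with those of $\mu$. So it suffices to prove Proposition
\ref{prop:entire} and Theorem \ref{thm:huy}(a) for even $n$. \emph{In the next
two lemmas $n$ is even.} Let
\begin{equation}\label{eq:Pi}
\Pi_x(u)=\pi^{n/2}\sum_{j=0}^{n/2}\frac{P_j(x)}{(n/2-j)!}\,u^{n/2-j},
\end{equation}
with $P_j$ as in Lemma \ref{lem:exp}.

\begin{lem}\label{lem:lacuna}
For each $x\in\RR^m$ we have $\mu(B(x,r))=\Pi_x(r^2)$ for all large $r$.
Moreover $G(x,\cdot)$ extends to an entire function.
\end{lem}

\begin{proof}
Let $D(u)=\mu(B(x,\sqrt u))-\Pi_x(u)$ and $L(s)=\int_0^\infty e^{-su}D(u)\,du$.
By Fubini's theorem,
\begin{equation}\label{eq:L}
L(s)=\pi^{n/2}s^{-n/2-1}\Bigl(G(x,s)-\sum_{j=0}^{n/2}P_j(x)s^j\Bigr).
\end{equation}
By Lemma \ref{lem:exp}(b), $L$ has an integer expansion with no negative powers.

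Each derivative of $L$ is a finite sum of constant multiples of integer powers
of $s$, and of such powers multiplied by the functions
\[
s^{n/2}\int|x-y|^{2i}e^{-s|x-y|^2}\,d\mu(y),\qquad i\ge0.
\]
Here we use that $n$ is even. By Lemma \ref{lem:exp}(a), each derivative of $L$
has an integer expansion. If the expansion of $L^{(N+1)}$ began with a negative
power, then $L^{(N)}$ would be unbounded as $s\to0^+$. By induction, none of
these expansions contains a negative power. Thus for every $N$,
\begin{equation}\label{eq:bdd}
\int_0^\infty u^Ne^{-su}D(u)\,du\quad\hbox{stays bounded as }s\to0^+.
\end{equation}
This excludes the second alternative in Proposition \ref{prop:tame}, so $D$
vanishes for large $u$. Then $L$ is entire, and by (\ref{eq:L}) so is
$G(x,\cdot)$.
\end{proof}

The threshold in Lemma \ref{lem:lacuna} depends on $x$. We now convert the lemma
into an estimate which is uniform in space, using test functions with bounded
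frequencies.

\begin{lem}\label{lem:band}
There is $R>0$ with the following property. Let $\vphi$ be a radial Schwartz
function with $\supp\widehat\vphi\subset\{|\xi|\le\Lambda\}$. Then there is a
continuous function $U_\vphi$ on $\RR^m\times\CC$, entire in the second variable,
such that
\[
U_\vphi(w,\alpha)=\int\vphi(y-w)\,d\mu_\alpha(y)
\qquad\hbox{for }\alpha\in\RR\setminus\{0\},
\]
and
\begin{equation}\label{eq:band}
|U_\vphi(w,\alpha)|\le C\|\vphi\|_*\,e^{R\Lambda|\im\alpha|}
\qquad\hbox{for all }w\in\RR^m,\ \alpha\in\CC.
\end{equation}
Here $C$ is the constant in (\ref{eq:star}).
\end{lem}

\begin{proof}
For $k\in\mathbb N$ let $E_k$ be the set of those $x$ for which
$\mu(B(x,r))=\Pi_x(r^2)$ whenever $r>k$. This set is closed, because
$\Pi_x(r^2)$ is continuous in $(x,r)$ and
\[
B(x',r-|x-x'|)\subset B(x,r)\subset B(x',r+|x-x'|).
\]
By Lemma \ref{lem:lacuna} the sets $E_k$ cover $\RR^m$. By Baire's theorem, one
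of them contains a ball $B_0$. Fix this $k$, and let $x_0$ be the center of
$B_0$. For real $\alpha\ne0$ set
\[
J(\alpha,x)=\alpha^n\!\int\vphi(\alpha(y-x))\,d\mu(y),\qquad
I(\alpha,w)=\alpha^n\!\int\vphi(\alpha(y-x_0)-w)\,d\mu(y).
\]
Then
\begin{equation}\label{eq:JI}
J(\alpha,x)=I(\alpha,\alpha(x-x_0)),\qquad
\int\vphi(y-w)\,d\mu_\alpha(y)=I(\alpha,w-\alpha x_0).
\end{equation}
By (\ref{eq:star}), $|I|\le C\|\vphi\|_*$. The Fourier transform of
$I(\alpha,\cdot)$ is supported in $\{|\xi|\le\Lambda\}$. Hence Bernstein's
inequality gives, for real $\alpha\ne0$ and $w\in\RR^m$,
\begin{equation}\label{eq:Bern}
|\partial_w^\gamma I(\alpha,w)|\le C\|\vphi\|_*\Lambda^{|\gamma|}.
\end{equation}

We first claim that $J(\cdot,x)$ extends to an element of $\BB_{k\Lambda}$ for
each $x\in B_0$. Write $\vphi(y)=\vphi_1(|y|)$, where
$\vphi_1(t)=\vphi(t,0,\dots,0)$. The function $\vphi_1$ is even and belongs to
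$\BB_\Lambda$. As $x\in E_k$, the image of $\mu$ under $y\mapsto|y-x|$ is the sum
of the measure $\frac d{dt}[\Pi_x(t^2)]\,dt$ on $(0,\infty)$ and a finite signed
measure $\kappa$ on $[0,k]$. The density $\frac d{dt}[\Pi_x(t^2)]$ is a linear
combination of the powers $t^{2i-1}$, $1\le i\le n/2$. Therefore, for all real
$\alpha\ne0$,
\[
J(\alpha,x)=\sum_{i=1}^{n/2}c_i\,\alpha^{n-2i}
+\alpha^n\int_{[0,k]}\vphi_1(\alpha t)\,d\kappa(t),
\]
with $c_i$ independent of $\alpha$. The right hand side is entire and has
exponential type at most $k\Lambda$. The left hand side is bounded. The claim
follows.

Next we claim that $\partial_w^\gamma I(\cdot,0)$ extends to an element of
$\BB_{k\Lambda}$ for each multi-index $\gamma$. For small $h>0$, let
$J_h(\alpha)$ be the difference quotient of $J(\alpha,\cdot)$ at $x_0$, of order
$\gamma$ and step $h$. It is a finite linear combination of functions
$J(\cdot,x)$ with $x\in B_0$, so it belongs to $\BB_{k\Lambda}$. For real
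$\alpha\neq0$, it is also an average of values of
\[
\partial_x^\gamma J(\alpha,x)=\alpha^{|\gamma|}\,
(\partial_w^\gamma I)(\alpha,\alpha(x-x_0)).
\]
By (\ref{eq:Bern}), $|J_h(\alpha)|\le C\|\vphi\|_*(\Lambda|\alpha|)^{|\gamma|}$
on $\RR$. Thus the functions $\alpha^{-|\gamma|}J_h(\alpha)$ are entire, belong
to $\BB_{k\Lambda}$, and are bounded on $\RR$ uniformly in $h$. As $h\to0$ they
converge to $\partial_w^\gamma I(\alpha,0)$ for each real $\alpha\ne0$. This
proves the second claim.

Now (\ref{eq:PL}) and (\ref{eq:Bern}) give
\[
|\partial_w^\gamma I(\alpha,0)|\le
C\|\vphi\|_*\Lambda^{|\gamma|}e^{k\Lambda|\im\alpha|},\qquad\alpha\in\CC.
\]
So the Taylor series of $I(\alpha,\cdot)$ at $0$ extends $I$ to an entire
function on $\CC\times\CC^m$, with
\[
|I(\alpha,w)|\le C\|\vphi\|_*
\exp\bigl(k\Lambda|\im\alpha|+\sqrt m\,\Lambda|w|\bigr).
\]
Put $U_\vphi(w,\alpha)=I(\alpha,w-\alpha x_0)$ and $R=k+\sqrt m\,|x_0|$. For fixed
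$w\in\RR^m$, the function $U_\vphi(w,\cdot)$ has exponential type at most
$R\Lambda$. By (\ref{eq:JI}) and (\ref{eq:star}), it takes the required values on
$\RR\setminus\{0\}$ and is bounded there by $C\|\vphi\|_*$. A second application
of (\ref{eq:PL}) yields (\ref{eq:band}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entire}]
Choose $\zeta\in C_c^\infty(-1,1)$, equal to $1$ near $0$, with
$\sum_{j\in\mathbb Z}\zeta(t-j)=1$ for all $t$. For $j\ge0$ define $\vphi_j$ by
\[
\widehat\vphi_j(\xi)=\pi^{m/2}e^{-|\xi|^2/4}\,\zeta(|\xi|-j).
\]
These are radial Schwartz functions, and $\widehat\vphi_j$ is supported in
$\{j-1\le|\xi|\le j+1\}$. Estimating the $L^1$ norms of the derivatives of
$\widehat\vphi_j$ up to order $n+1$, we get $\|\vphi_j\|_*\le Ce^{-j^2/8}$.
Moreover $\sum_j\vphi_j(y)=e^{-|y|^2}$. So for real $\alpha\ne0$,
\[
U(w,\alpha)=\pi^{-n/2}\sum_{j\ge0}U_{\vphi_j}(w,\alpha).
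\]
By (\ref{eq:band}) this series converges uniformly in $w$ and locally uniformly
in $\alpha\in\CC$. With $a=R|\im\alpha|$, its sum is bounded by
\[
C\sum_{j\ge0}e^{-j^2/8+(j+1)a}\le C'e^{3a^2}.
\]
By continuity, the sum also agrees with (\ref{eq:U}) at $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:huy}]
Part (b) is Lemma \ref{lem:lacuna}. By that lemma $G(x,\cdot)$ is entire, so it
is the sum of its expansion in Lemma \ref{lem:exp}(b). In view of
(\ref{eq:supp}), this proves (a).

For (c), note that (\ref{eq:entire}) and Cauchy's estimate give
$|\partial_\alpha U(w,\alpha)|\le C_2$ for all $w$ and all real $\alpha$. Let
$\alpha,\alpha'\in[0,1]$ satisfy $|\alpha-\alpha'|\le1/(2C_2)$, and let
$w\in\supp\mu_\alpha$. Then $U(w,\alpha)=1$, so $U(w,\alpha')\ge1/2$. By
(\ref{eq:Ubasic}), $\dist(w,\supp\mu_{\alpha'})$ is bounded by a constant which
depends only on $n$. The roles of $\alpha$ and $\alpha'$ can be exchanged. We
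pass from $\alpha=1$ to $\alpha=0$ in finitely many such steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codim2}]
Let $m=n+2$. We show that $\mu$ is tame; the other assertions then follow from
Theorems \ref{thm:huy} and \ref{thm:main}. The polynomials $P_j$ are those of
Lemma \ref{lem:exp}, which does not require tameness.

Suppose first that the $P_j$, $j\ge1$, have a nonconstant common factor $D$. Its
top degree form $D^*$ divides every $P_j^*$, $j\ge1$, and has degree at most $2$
because $P_1\ne0$. By Lemma \ref{lem:exp}(c), the real zero set of $D^*$ lies in
$\Sigma_0$, which has dimension $m-2$. Such a set does not disconnect $\RR^m$, so
$D^*$ does not change sign. Thus $D^*$ is a semidefinite quadratic form, and it
is proportional to $P_1^*$. Its zero set is a linear subspace, which both
contains $\Sigma_0$ and is contained in $\Sigma_0$. Hence $\mu_0$ is flat. By
Theorem \ref{thm:Pr}, $\mu$ is flat, and therefore tame.

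Suppose now that there is no common factor. Then $\Sigma$ lies in an algebraic
set $V$ of dimension at most $n$. Decompose $V$ into finitely many connected
semialgebraic sets which are analytic submanifolds. Let $S$ be one of dimension
$n$. The functions $G(\cdot,s)$ are real analytic, so by (\ref{eq:supp}) either
$S\subset\Sigma$ or $\HH^n(S\cap\Sigma)=0$. By Theorem \ref{thm:KiP}, $\Sigma$ is
the closure of the union of the pieces of the first kind. Hence $\Sigma$ is
semialgebraic.
\end{proof}

\section{On the conicality of symmetric uniform measures}

The proof of Theorem \ref{thm:main} rests on the next two statements. We show
first how they give the theorem, and prove them afterwards.

\begin{prop}\label{prop:imag}
Let $\mu$ be a tame $n$-uniform measure with $\Sigma=-\Sigma$. For each compact
set $K\subset\RR^m$ there is a constant $C_K$ such that
\begin{equation}\label{eq:imag}
\Bigl(\int_K|U(w,it)|^2\,dw\Bigr)^{1/2}\le C_K(1+|t|)^{5n/4}
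\qquad\hbox{for all }t\in\RR.
\end{equation}
\end{prop}

\begin{lem}\label{lem:PL}
Let $g$ be an even entire function with $|g(\alpha)|\le Ce^{C_1|\im\alpha|^2}$
for all $\alpha\in\CC$. If $g$ has at most polynomial growth on the imaginary
axis, then $g$ is constant.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $z=0$. If (a) holds, then $\mu=\mu_0$. By Lemma
\ref{lem:exp}(c), $\Sigma$ is then the common zero set of the even polynomials
$P_j^*$, which gives (b). Clearly (b) implies (c).

Assume (c). By Theorem \ref{thm:KiP}, $\mu$ is invariant under $y\mapsto-y$.
Hence $\mu_{-\alpha}=\mu_\alpha$, and $U(w,\cdot)$ is even. Given
$\psi\in C_c(\RR^m)$, set
\[
g(\alpha)=\int\psi(w)U(w,\alpha)\,dw.
\]
By Propositions \ref{prop:entire} and \ref{prop:imag}, $g$ satisfies the
hypotheses of Lemma \ref{lem:PL}. So $g$ is constant. As $\psi$ is arbitrary,
$U(\cdot,\alpha)=U(\cdot,1)$ for all $\alpha>0$. A tempered measure is determined
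by its convolution with a Gaussian. Therefore $\mu_\alpha=\mu$ for all
$\alpha>0$, which is (a).
\end{proof}

For Proposition \ref{prop:imag} we need an exact identity. For $0<\tau<1$, and
bounded measurable functions $f_1,f_2$ on $\RR^m$, put
\[
\langle f_1,f_2\rangle_\tau=\int f_1(w)f_2(w)\,e^{-(1-\tau)|w|^2/\tau}\,dw.
\]
This form is bilinear, with no complex conjugation. It is an inner product on
real valued functions. We denote by $\|\cdot\|_\tau$ the norm of the
corresponding weighted $L^2$ space.

\begin{lem}\label{lem:Gram}
Let $\mu$ be a tame $n$-uniform measure. For all $0<\tau<1$ and $\alpha\in\CC$,
\begin{equation}\label{eq:Gram}
\bigl\langle U(\cdot,\alpha),U(\cdot,\tau\alpha)\bigr\rangle_\tau=
\Bigl(\frac{\pi\tau}{1+\tau}\Bigr)^{m/2}
\Bigl(\frac{1+\tau}{1-\tau}\Bigr)^{n/2}\,U\bigl(0,\alpha\sqrt{1-\tau}\bigr).
\end{equation}
\end{lem}

\begin{proof}
By Proposition \ref{prop:entire} both sides are entire in $\alpha$, so we may
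take $\alpha>0$. Let $s=\tau^2\alpha^2/(1+\tau)$. Completing the square in $w$,
we find that for $x,y\in\RR^m$,
\begin{multline*}
\int\exp\Bigl(-|w-\alpha x|^2-|w-\tau\alpha y|^2
-\frac{1-\tau}{\tau}|w|^2\Bigr)\,dw\\
=\Bigl(\frac{\pi\tau}{1+\tau}\Bigr)^{m/2}
e^{-(1-\tau)\alpha^2|x|^2}\,e^{-s|x-y|^2}.
\end{multline*}
Multiply by $\pi^{-n}(\tau\alpha^2)^n$ and integrate with respect to
$d\mu(y)\,d\mu(x)$. On the left we obtain the left hand side of
(\ref{eq:Gram}). On the right, since $x\in\Sigma$, uniformity gives
\[
\int e^{-s|x-y|^2}\,d\mu(y)=(\pi/s)^{n/2}
=\pi^{n/2}(1+\tau)^{n/2}(\tau\alpha)^{-n}.
\]
What remains is
\[
\Bigl(\frac{\pi\tau}{1+\tau}\Bigr)^{m/2}(1+\tau)^{n/2}\,
\pi^{-n/2}\alpha^n\int e^{-(1-\tau)\alpha^2|x|^2}\,d\mu(x),
\]
and this is the right hand side of (\ref{eq:Gram}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:imag}]
Let $T\ge2$ be large, and choose
\begin{equation}\label{eq:tau}
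\tau=1-T^{-5}.
\end{equation}
Constants below depend on $\mu$ but not on $T$. For $t\in\CC$ set
$v(t)=U(\cdot,it)$. Since $\|1\|_\tau\le CT^{5m/4}$, Proposition
\ref{prop:entire} shows that $v$ is an entire function with values in the
weighted $L^2$ space, and that
\begin{equation}\label{eq:crude}
\|v(t)\|_\tau\le CT^{5m/4}e^{C_1|t|^2}.
\end{equation}
Because $\Sigma=-\Sigma$, the function $U(w,\cdot)$ is even. It is real on the
real axis, and hence also on the imaginary axis. Thus \emph{$v(t)$ is real valued
for real $t$}. Let
\[
M=\max_{-T\le t\le T}\|v(t)\|_\tau,
\]
and let $t_0\in[-T,T]$ be a point where the maximum is attained.

We first show that $v(\tau t_0)$ is close to $v(t_0)$ relative to $M$. Let $p$ be
the Taylor polynomial of $v$ at $0$ of degree $N$. Cauchy's estimates on the
circle $|t|=4T$, together with (\ref{eq:crude}), give
\[
\|v(t)-p(t)\|_\tau\le CT^{5m/4}e^{16C_1T^2}\,2^{-N}\qquad\hbox{for }|t|\le2T.
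\]
So we can choose $N\le C_3T^2$ for which the right hand side is at most $1$. On
$[-T,T]$ we then have $\|p\|_\tau\le M+1$ and, by Cauchy's estimate again,
$\|v'-p'\|_\tau\le1/T$. Markov's inequality yields
\[
\sup_{[-T,T]}\|v'\|_\tau\le\frac{N^2(M+1)+1}{T}.
\]
By (\ref{eq:tau}), if $T$ is large enough,
\begin{equation}\label{eq:close}
\|v(t_0)-v(\tau t_0)\|_\tau\le T^{-5}\bigl(C_3^2T^4(M+1)+1\bigr)\le\frac{M+1}2.
\end{equation}
Since $v(t_0)$ is real valued, $\langle v(t_0),v(t_0)\rangle_\tau=M^2$. Hence
(\ref{eq:close}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:lower}
\langle v(t_0),v(\tau t_0)\rangle_\tau\ge M^2-\frac{M(M+1)}2=\frac{M(M-1)}2.
\end{equation}

On the other hand, $|t_0|\sqrt{1-\tau}\le T^{-3/2}\le1$. So Lemma \ref{lem:Gram}
with $\alpha=it_0$, combined with (\ref{eq:entire}), gives
\begin{equation}\label{eq:upper}
\langle v(t_0),v(\tau t_0)\rangle_\tau\le C(1-\tau)^{-n/2}=CT^{5n/2}.
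\end{equation}
From (\ref{eq:lower}) and (\ref{eq:upper}) we conclude that $M\le CT^{5n/4}$.

Finally, $(1-\tau)/\tau\le1$, so the weight in $\|\cdot\|_\tau$ is bounded below
on $K$ independently of $T$. Given $t\in\RR$, we take $T=\max(|t|,T_0)$, with
$T_0$ a large constant, and obtain (\ref{eq:imag}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:PL}]
Write $g(\alpha)=h(\alpha^2)$ with $h$ entire. The hypotheses say that
\begin{equation}\label{eq:h}
|h(\rho e^{i\theta})|\le Ce^{C_1\rho\sin^2(\theta/2)}
\qquad\hbox{for }\rho\ge0,\ |\theta|\le\pi,
\end{equation}
and that $|h(s)|\le C|s+i|^N$ for $s\le0$, for some integer $N\ge0$, after
increasing $C$ if necessary.

Fix $\theta\in(0,\pi)$, and let
\[
\varepsilon=\frac{C_1\sin^2(\theta/2)}{\sin\theta},\qquad
H(s)=\frac{h(s)\,e^{i\varepsilon s}}{(s+i)^N}.
\]
On both sides of the sector $\theta\le\arg s\le\pi$ we have $|H|\le C$. The
opening of this sector is less than $\pi$, and $H$ has exponential type there.
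By the Phragm\'en--Lindel\"of principle, $|H|\le C$ in the whole sector. The
constant $C$ does not depend on $\theta$, and $\varepsilon\to0$ as $\theta\to0$.
Hence $|h(s)|\le C|s+i|^N$ in the upper half plane.

The lower half plane is treated in the same way. So $h$ is a polynomial. By
(\ref{eq:h}) it is bounded on the positive real axis, and therefore it is
constant.
\end{proof}

\begin{rem}
Without the symmetry assumption, the real and imaginary parts of $U(w,it)$ are
its even and odd parts in $w$. Identity (\ref{eq:Gram}) then controls only the
difference of their squared norms. Each norm can indeed grow exponentially in
$t^2$, as the example of a plane which misses the origin shows. An extension of
the argument to all tame uniform measures would thus require a way of locating
the vertex.
\end{rem}

\end{document}
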